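\documentclass[11pt,leqno]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hc}{\mathfrak{hc}}
\newcommand{\CS}{\mathfrak{C}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}

\titleformat{\section}{\normalfont\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\begin{document}
\title{A t-exactness property of the Harish-Chandra transform\\ via Artin vanishing}
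\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the composition of the Harish-Chandra and Radon transforms is t-exact and commutes with Verdier duality on character sheaves. The composition is adjoint, on the two sides, to the two direct images along the affine morphism $G/_{\Ad}T\to G/_{\Ad}G$, and both properties follow at once. The proof uses no nearby cycles. It applies to any monodromy of finite order and any field of coefficients, as well as to $\ell$-adic sheaves and holonomic $D$-modules.
\end{abstract}

\section{Introduction}

\subsection{Notation.}
The symbol $D^b$ has any one of the following meanings, fixed throughout:
\begin{itemize}[nosep]
\item bounded algebraically constructible complexes on complex varieties, with coefficients in an arbitrary field;
\item bounded complexes of $D$-modules with holonomic cohomology;
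\item bounded constructible $\overline{\mathbb Q}_\ell$-complexes over an algebraically closed field of characteristic different from $\ell$, with Tate twists trivialized.
\end{itemize}
For a quotient stack $H\backslash X$ it means the equivariant derived category \cite{BL}. The $*$-pullback of an object to $X$ is called its \emph{underlying complex}. All t-structures are perverse, and $\DD$ is Verdier duality.

Let $G$ be a connected reductive group, and let $B=B^+=TU$ and $B^-=TU^-$ be opposite Borel subgroups. Put $d=\dim U$.

\subsection{Background and the main result.}
Consider the correspondences
\begin{gather*}
G/_{\Ad}G \xleftarrow{\ v_+\ } G/_{\Ad}B \xrightarrow{\ q\ } (U\backslash G/U)/_{\Ad}T,\\
(U\backslash G/U)/_{\Ad}T \xleftarrow{\ r\ } (G/U)/_{\Ad}T \xrightarrow{\ s\ } (U^-\backslash G/U)/_{\Ad}T .
\end{gather*}
They define the Harish-Chandra transform $\hc_!=q_!v_+^*[d]$, which goes back to Lusztig \cite{Lu}, and the Radon transform $R_*=s_*r^*[d]$. The shifts, often suppressed, make the smooth pullbacks t-exact.

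Let $\cL$ be a rank one local system on $T$ of finite order, meaning that some isogeny $T\to T$ trivializes it. Write $D^b_{\CS_\cL}(G)\subset D^b(G/_{\Ad}G)$ for the corresponding category of character sheaves (Subsection~\ref{ss:cs}). We prove the following theorem, which in this generality is due to Gonin, Ionov and Tolmachov \cite{GIT}.

\begin{theorem}\label{thm:main}
On $D^b_{\CS_\cL}(G)$, the functor $R_*\circ\hc_!$ is t-exact, and there is a natural isomorphism $\DD\circ R_*\circ\hc_!\simeq R_*\circ\hc_!\circ\DD$.
\end{theorem}

The proof rests on the projection
\[
\rho\colon G/_{\Ad}T\to G/_{\Ad}G .
\]
We show that, when tested against monodromic objects, $R_*\circ\hc_!$ is left adjoint to $\rho_!$ and right adjoint to $\rho_*$ (Theorem~\ref{thm:adj}). Duality exchanges $\rho_!$ and $\rho_*$, which gives the second assertion. The variety $G/T$ is affine, so Artin vanishing gives the first.

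Beyond the standard formalism of sheaves and the Bruhat decomposition, we quote only the theorems of Artin and Braden (Theorems~\ref{thm:artin} and~\ref{thm:braden}), and we use each of them once.

\subsection{Relation to other works.}
Theorem~\ref{thm:main} was proved for $D$-modules in \cite{BFO}, for unipotent character sheaves in \cite{CY}, and in general in \cite{GIT}. All three papers identify $R_*\circ\hc_!$ with a nearby cycles functor, and then invoke the exactness and self-duality of nearby cycles. In \cite{GIT} the identification is deduced from Braden's theorem, the commutation of hyperbolic localization with nearby cycles, the equivariant limit functor of \cite{CY}, and the invertibility of the Radon transform. Of these inputs we keep only Braden's theorem. Artin's theorem is not an additional input, since the exactness of nearby cycles already depends on it. The comparison with nearby cycles and its parabolic version in \cite{GIT} are neither used nor reproved here.

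We take two ideas from \cite{GIT}: the twisted $\Gm$-actions in Proposition~\ref{prop:key}, and the reduction to generators in Lemma~\ref{lem:cs}, which also appears in \cite{CY}. The link between averaging and hyperbolic localization is in \cite[Sect.~1.4.5]{CGY}. Lemma~\ref{lem:radon} is the known invertibility of the Radon transform (see \cite{BB}, \cite{BBM}, \cite{CY}), and the monodromicity in Lemma~\ref{lem:cs} is classical \cite{MV}. We prove both, as they follow quickly from Proposition~\ref{prop:key}.

There are earlier arguments without nearby cycles. The duality statement is proved in \cite{GRV} using categorical representations and a computation of a Serre functor. For the Casselman--Jacquet functor, \cite{CGY} proves self-duality by means of the pseudo-identity functor and deduces exactness for Harish-Chandra modules. Theorem~\ref{thm:adj} is a character sheaf analogue of the second adjointness conjectured in \cite{CGY}. The existence of both adjoints is deduced in \cite{CY} from the nearby cycles formula. Finally, the pattern of obtaining t-exactness from Braden's theorem, two adjunctions and a one-sided estimate is used in \cite{BY} for parabolic restriction. What we add is a direct proof of the two adjunctions in a form to which Artin's theorem applies.

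\section{Setup and the statement of the main results}

\subsection{Averaging functors.}
Let a connected unipotent group $V$ act on a variety $X$, and let $a,p\colon V\times X\to X$ be the action and the projection. The $V$-equivariant complexes form a full subcategory of $D^b(X)$. Its inclusion has left adjoint $\Av^V_!=a_!p^!$ and right adjoint $\Av^V_*=a_*p^*$. We view these as endofunctors of $D^b(X)$, with counit and unit
\[
\Av^V_*M\to M\to \Av^V_!M .
\]
If the action extends to $S\ltimes V$ for a torus $S$, the same applies to $D^b(S\backslash X)$. In that case the fibers of $\pi\colon S\backslash X\to SV\backslash X$ are affine spaces, the functors $\pi^*$ and $\pi^!$ are fully faithful, and $\Av^V_!=\pi^!\pi_!$, $\Av^V_*=\pi^*\pi_*$. Base change gives the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Both averaging functors, with their unit and counit, commute with equivariant smooth pullback, equivariant proper pushforward, and passage to the underlying complex.
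\item\label{A2} Let $V_1,V_2\subset V$ be subgroups normalized by $S$ such that multiplication $V_1\times V_2\to V$ is an isomorphism of varieties. Then $\Av^V_?\simeq\Av^{V_1}_?\Av^{V_2}_?$ for $?\in\{!,*\}$. In particular, $\Av^V_?\simeq\Av^{V_1}_?$ on $V_2$-equivariant complexes.
\end{enumerate}

\subsection{Monodromic sheaves and character sheaves.}\label{ss:cs}
Let a torus $A$ act on $X$. Define $a_n,p\colon A\times X\to X$ by $a_n(t,x)=t^nx$ and $p(t,x)=x$. Call $M\in D^b(X)$ \emph{quasi-equivariant} if $a_n^*M\simeq p^*M$ for some $n\geq1$ invertible in the ground field. Call $M$ \emph{monodromic} if it lies in the thick subcategory generated by such complexes. We need two standard properties.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Monodromicity is preserved by $\DD$ and by direct and inverse images along equivariant maps. Hence it is preserved by averaging over groups normalized by $A$.
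\item\label{M2} A complex is monodromic if and only if all simple constituents of its perverse cohomology are quasi-equivariant. Hence monodromicity is preserved by perverse truncation, and a complex that is monodromic for two commuting torus actions is monodromic for their product.
\end{enumerate}
Property \ref{M1} follows from base change. For \ref{M2}, note that $a_n^*[\dim A]$ and $p^*[\dim A]$ are t-exact and preserve simplicity. So if $a_n^*M\simeq p^*M$ and $P$ is a constituent of $M$, then $a_n^*P\simeq p^*P'$ for some constituent $P'$. Restricting to $\{1\}\times X$ gives $P'\simeq P$.

Let $G\times G$ act on $G$ by $(g_1,g_2)x=g_1xg_2^{-1}$. Write $\Delta$ for the diagonal embedding, and put
\[
N=U\times U,\qquad N^-=U^-\times U^-,\qquad Y=(G\times G)/(\Delta T\cdot N).
\]
There are $G\times G$-equivariant maps
\[
Y\xleftarrow{\ \alpha\ }(G\times G)/\Delta B\xrightarrow{\ \beta\ }(G\times G)/\Delta G=G,
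\]
with $\alpha$ smooth and $\beta$ proper. They define the functor
\[
\chi=\beta_!\alpha^*\colon D^b(\Delta G\backslash Y)\to D^b(G/_{\Ad}G).
\]
The torus $T\simeq(T\times T)/\Delta T$ acts on $Y$ on the right. Let $D^b_\cL(Y)$ be the thick subcategory generated by the complexes $M$ with $a_1^*M\simeq\cL\boxtimes M$. Its objects are monodromic, because $\cL$ has finite order. As in \cite{GIT}, we define $D^b_{\CS_\cL}(G)$ as the thick subcategory generated by the objects $\chi(M)$, where the underlying complex of $M$ lies in $D^b_\cL(Y)$. Since $\chi$ commutes with $\DD$ up to a shift, $\DD$ takes $D^b_{\CS_\cL}(G)$ to $D^b_{\CS_{\cL^{-1}}}(G)$.

\subsection{Main results.}
We work inside the single category $D^b(G/_{\Ad}T)$. An object of it is called monodromic if its underlying complex is monodromic for $T\times T$. The projection
\[
\sigma\colon G/_{\Ad}T\to(U^-\backslash G/U)/_{\Ad}T
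\]
gives a functor $\sigma^*[2d]$ that is fully faithful, t-exact, and commutes with $\DD$. Its essential image consists of the $U^-\times U$-equivariant objects. Let
\[
\cM\subset D^b(G/_{\Ad}T)
\]
be the full subcategory of monodromic $U^-\times U$-equivariant objects. By \ref{M1} and \ref{M2}, it is stable under $\DD$ and under perverse truncation.

Factor $\rho$ in two ways:
\[
G/_{\Ad}T\xrightarrow{\ u_\pm\ }G/_{\Ad}B^\pm\xrightarrow{\ v_\pm\ }G/_{\Ad}G .
\]
All four maps are smooth of relative dimension $d$. The maps $v_\pm$ are proper, and pullback along $u_\pm$ is fully faithful. For $\F\in D^b(G/_{\Ad}G)$ put
\begin{equation}\label{eq:Phi}
\F_T=\rho^*\F[2d]\simeq u_+^!v_+^*\F\simeq u_-^*v_-^!\F,
\qquad
\Phi(\F)=\Av_*^{U^-\times1}\Av_!^N\F_T .
\end{equation}
The map $\pi=qu_+$ is smooth of relative dimension $2d$. Since $u_{+!}u_+^!\simeq\mathrm{Id}$, we have $\hc_!\F\simeq\pi_!\F_T[d]$, and so $\pi^*\hc_!\F\simeq\Av^N_!\F_T[-3d]$. Smooth base change gives $\sigma^*R_*\simeq\Av_*^{U^-\times1}\pi^*[d]$. Therefore
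\[
\Phi\simeq\sigma^*[2d]\circ R_*\circ\hc_!,
\]
and it suffices to prove Theorem~\ref{thm:main} for $\Phi$. We deduce it from the following statement.

\begin{theorem}\label{thm:adj}
Let $\F\in D^b_{\CS_\cL}(G)$. Then $\Phi(\F)\in\cM$, and there are isomorphisms
\[
\Hom(\Phi(\F),M)\simeq\Hom(\F,\rho_!M),\qquad
\Hom(M,\Phi(\F))\simeq\Hom(\rho_*M,\F),
\]
natural in $\F$ and in $M\in\cM$.
\end{theorem}

The deduction uses Artin's theorem. See \cite[4.1.1, 4.1.2]{BBD}, and \cite[\S3.5]{Ach} for arbitrary coefficients. For $D$-modules it is immediate from the definition of the direct image.

\begin{theorem}[Artin]\label{thm:artin}
If $f$ is an affine morphism of varieties, then $f_*$ is right t-exact and $f_!$ is left t-exact.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The base change of $\rho$ along $G\to G/_{\Ad}G$ is the projection $G\times G/T\to G$, where $G/T$ is the coset variety. This map is affine. Hence $\rho_*$ is right t-exact and $\rho_!$ is left t-exact.

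Suppose that $\F\in{}^pD^{\leq0}$, and take $M={}^p\tau^{>0}\Phi(\F)\in\cM$. Then
\[
\Hom(\Phi(\F),M)\simeq\Hom(\F,\rho_!M)=0,
\]
so $M=0$. Suppose that $\F\in{}^pD^{\geq0}$, and take $M={}^p\tau^{<0}\Phi(\F)\in\cM$. Then
\[
\Hom(M,\Phi(\F))\simeq\Hom(\rho_*M,\F)=0,
\]
so again $M=0$. This proves t-exactness.

For any $\F\in D^b_{\CS_\cL}(G)$ and $M\in\cM$ we have natural isomorphisms
\begin{multline*}
\Hom(M,\DD\Phi(\F))\simeq\Hom(\Phi(\F),\DD M)\simeq\Hom(\F,\rho_!\DD M)\\
\simeq\Hom(\rho_*M,\DD\F)\simeq\Hom(M,\Phi(\DD\F)).
\end{multline*}
Both $\DD\Phi(\F)$ and $\Phi(\DD\F)$ lie in $\cM$, so the Yoneda lemma gives $\DD\circ\Phi\simeq\Phi\circ\DD$.
\end{proof}

The rest of the paper proves Theorem~\ref{thm:adj}.

\section{Hyperbolic localization}

\subsection{Braden's theorem.}
Let $\Gm$ act on a smooth affine variety $\Omega$. Let $i_\pm\colon\Omega^\pm\to\Omega$ be the inclusions of the attracting and repelling loci, and let $p_\pm\colon\Omega^\pm\to\Omega^{\Gm}$ be the limit maps.

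\begin{theorem}[{\cite[Theorem~1]{Br}; see also \cite[Theorem~3.1.6]{DG}, \cite[\S2.10]{Ach}}]\label{thm:braden}
For monodromic $M\in D^b(\Omega)$, the natural map $p_{-*}i_-^!M\to p_{+!}i_+^*M$ is an isomorphism.
\end{theorem}

The equivariant case implies this form of the theorem. Indeed, by \ref{M2} we may assume that $M$ is simple and perverse, and replacing the action by its $n$-th power does not change the map.

\subsection{Opposite averagings. Case of the base affine space.}
Let $H$ be a connected reductive group with opposite Borel subgroups $T_HV^+$ and $T_HV^-$. We say that a complex $M$ on an $H$-variety is \emph{balanced} if the counit and the unit induce isomorphisms
\begin{equation}\label{eq:bal}
\Av_!^{V^+}\Av_*^{V^-}M\xrightarrow{\ \sim\ }\Av_!^{V^+}M,
\qquad
\Av_*^{V^-}M\xrightarrow{\ \sim\ }\Av_*^{V^-}\Av_!^{V^+}M .
\end{equation}
Balanced complexes form a thick subcategory. By \ref{A1}, they are preserved by smooth pullback and proper pushforward along $H$-equivariant maps. We also use the term for complexes that are equivariant under a torus normalizing $V^\pm$. The condition can then be checked on the underlying complex.

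Fix a subtorus $S\subset T_H$ and a cocharacter $\lambda$ of $T_H$ whose weights on $\operatorname{Lie}V^+$ are positive. The variety $Z=H/SV^+$ has a left action of $H$ and a right action of $T_H$.

\begin{proposition}\label{prop:key}
Let $M\in D^b(Z)$ be monodromic for the right action of $T_H$ and for the left action of $\Gm$ through $\lambda$. Then
\begin{enumerate}[label=(\alph*),nosep]
\item $M$ is balanced;
\item $\Av_!^{V^+}M$ is monodromic for the left action of $T_H$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $w$ in the Weyl group of $H$, with representative $\dot w$, put
\[
Z_w=\dot wT_HV^+/SV^+,\qquad V_w=\dot wV^-\dot w^{-1},\qquad Z_w^\pm=V^\pm Z_w .
\]
By the Bruhat decomposition, $\Omega_w=V_wZ_w\simeq V_w\times Z_w$ is an affine open subset of $Z$, and
\[
Z_w^\pm\simeq(V_w\cap V^\pm)\times Z_w,\qquad Z=\bigsqcup_wZ_w^+=\bigsqcup_wZ_w^- .
\]
The fibers of the projections $p_\pm\colon Z_w^\pm\to Z_w$ are the $V^\pm$-orbits.

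(a) We first show that every $M$ as in the statement satisfies
\begin{equation}\label{eq:ker}
\Av_!^{V^+}M=0\quad\Longleftrightarrow\quad\Av_*^{V^-}M=0 .
\end{equation}
The stabilizers in $V^+$ are affine spaces. So, up to a shift, the stalk of $\Av_!^{V^+}M$ at $z$ is the compactly supported cohomology of $M$ on the orbit $V^+z$. Hence the left side of \eqref{eq:ker} says that $p_{+!}$ kills the $*$-restriction of $M$ to every $Z_w^+$. Dually, the right side says that $p_{-*}$ kills the $!$-restriction of $M$ to every $Z_w^-$.

Fix $w$, and let $t\in\Gm$ act on $Z$ by
\[
z\mapsto\lambda(t)\cdot z\cdot\dot w^{-1}\lambda(t)^{-1}\dot w .
\]
By \ref{M2}, $M$ is monodromic for this action. On $\Omega_w\simeq V_w\times Z_w$ the action is conjugation by $\lambda(t)$ on the first factor and is trivial on the second. Its fixed, attracting and repelling loci in $\Omega_w$ are therefore $Z_w$, $Z_w^+$ and $Z_w^-$, with limit maps $p_\pm$. Now Theorem~\ref{thm:braden} gives \eqref{eq:ker}.

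By \ref{M1}, the cones of $\Av_*^{V^-}M\to M$ and $M\to\Av_!^{V^+}M$ satisfy the hypotheses of the proposition. The first is killed by $\Av_*^{V^-}$ and the second by $\Av_!^{V^+}$. By \eqref{eq:ker}, each is killed by both functors, which proves \eqref{eq:bal}.

(b) The complex $P=\Av_!^{V^+}M$ is $V^+$-equivariant, so $P|_{Z_w^+}\simeq p_+^*(P|_{Z_w})$. By \ref{M1}, $P|_{Z_w}$ is monodromic for the right action of $T_H$. On $Z_w$ the left and right actions differ by the automorphism $w$, so $P|_{Z_w}$ is monodromic for the left action as well. The same then holds for $P|_{Z_w^+}$ and for its extension by zero to $Z$. Finally, $P$ is an iterated extension of these extensions by zero.
\end{proof}

\section{Proof of the main results}

We apply Proposition~\ref{prop:key} twice: first to $H=G$ with $(V^+,V^-)=(U,U^-)$, and then to $H=G\times G$ with $(V^+,V^-)=(N,N^-)$.

\subsection{The Radon transform of monodromic sheaves.}

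\begin{lemma}\label{lem:radon}
\begin{enumerate}[label=(\alph*),nosep]
\item Let $P\in D^b(G/_{\Ad}T)$ be monodromic and $N$-equivariant. Then $\Av_*^{U^-\times1}P\in\cM$, and there is a natural isomorphism $\Av_!^N\Av_*^{U^-\times1}P\simeq P$.
\item The functors $\Av_!^N$ and $\Av_*^{N^-}$ are fully faithful on $\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
A monodromic $1\times U$-equivariant complex on $G$ is the pullback of its direct image to $G/U$, which is monodromic by \ref{M1}. By Proposition~\ref{prop:key}(a) with $S=1$, such a complex is balanced for the action of $G\times1$. In the same way, a monodromic $U^-\times1$-equivariant complex is balanced for the action of $1\times G$. Here we use the isomorphism $U^-\backslash G\simeq G/U$ given by $U^-x\mapsto x^{-1}\dot w_0U$, where $w_0$ is the longest element of the Weyl group.

By \ref{A2}, on $\cM$ we have $\Av_!^N\simeq\Av_!^{U\times1}$ and $\Av_*^{N^-}\simeq\Av_*^{1\times U^-}$.

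(a) The functor $\Av_*^{U^-\times1}$ preserves monodromicity and $1\times U$-equivariance, so it sends $P$ into $\cM$. Since $P$ is balanced for $G\times1$, we get $\Av_!^{U\times1}\Av_*^{U^-\times1}P\simeq\Av_!^{U\times1}P\simeq P$.

(b) Every $M\in\cM$ is balanced for both actions, so
\[
M\xrightarrow{\ \sim\ }\Av_*^{U^-\times1}\Av_!^{U\times1}M,
\qquad
\Av_!^{1\times U}\Av_*^{1\times U^-}M\xrightarrow{\ \sim\ }M .
\]
For $M'\in\cM$, adjunction now gives
\begin{align*}
\Hom(\Av_!^{U\times1}M',\Av_!^{U\times1}M)&\simeq\Hom(M',\Av_*^{U^-\times1}\Av_!^{U\times1}M)\simeq\Hom(M',M),\\
\Hom(\Av_*^{1\times U^-}M,\Av_*^{1\times U^-}M')&\simeq\Hom(\Av_!^{1\times U}\Av_*^{1\times U^-}M,M')\simeq\Hom(M,M').\qedhere
\end{align*}
\end{proof}

\subsection{Passage to character sheaves.}

\begin{lemma}\label{lem:cs}
For $\F\in D^b_{\CS_\cL}(G)$, the object $\F_T$ is balanced for $G\times G$, and $\Av_!^N\F_T$ is monodromic.
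\end{lemma}

\begin{proof}
Both conditions define thick subcategories and depend only on the underlying complex. So it suffices to consider $\beta_!\alpha^*M$, where $M\in D^b_\cL(Y)$ underlies a $\Delta G$-equivariant object. Take $H=G\times G$ and $S=\Delta T$, so that $Z=Y$. Take $\lambda=(\mu,\mu)$, where $\mu$ is a regular dominant cocharacter of $T$. Since $\lambda$ lands in $\Delta G$, Proposition~\ref{prop:key} applies to $M$. Thus $M$ is balanced, and $\Av_!^NM$ is monodromic for the left action of $T\times T$. As $\alpha$ is smooth and $\beta$ is proper, both properties pass to $\beta_!\alpha^*M$ by \ref{A1} and \ref{M1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:adj}.}
By Lemma~\ref{lem:cs}, we may apply Lemma~\ref{lem:radon}(a) to $P=\Av_!^N\F_T$. This shows that $\Phi(\F)\in\cM$ and that
\begin{equation}\label{eq:plus}
\Av_!^N\Phi(\F)\simeq\Av_!^N\F_T .
\end{equation}
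Since $U^-\times1\subset N^-$ and $\F_T$ is balanced for $G\times G$, we also have
\begin{equation}\label{eq:minus}
\Av_*^{N^-}\Phi(\F)\simeq\Av_*^{N^-}\Av_!^N\F_T\simeq\Av_*^{N^-}\F_T .
\end{equation}
Let $M\in\cM$. Apply \ref{A2} to the decompositions $N=\Delta U\cdot(1\times U)$ and $N^-=\Delta U^-\cdot(U^-\times1)$. We find that the two averagings of $M$ are averagings under conjugation:
\begin{equation}\label{eq:conj}
\Av_!^NM\simeq\Av_!^{\Delta U}M=u_+^!u_{+!}M,
\qquad
\Av_*^{N^-}M\simeq\Av_*^{\Delta U^-}M=u_-^*u_{-*}M .
\end{equation}
Therefore
\begin{align*}
\Hom(\Phi(\F),M)
&\simeq\Hom(\Av_!^N\F_T,\Av_!^NM)&&\text{by Lemma~\ref{lem:radon}(b) and \eqref{eq:plus}}\\
&\simeq\Hom(\F_T,\Av_!^NM)&&\text{by adjunction}\\
&\simeq\Hom(u_+^!v_+^*\F,u_+^!u_{+!}M)&&\text{by \eqref{eq:Phi} and \eqref{eq:conj}}\\
&\simeq\Hom(\F,v_{+*}u_{+!}M)&&\text{since $u_+^!$ is fully faithful,}
\intertext{and symmetrically}
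\Hom(M,\Phi(\F))
&\simeq\Hom(\Av_*^{N^-}M,\Av_*^{N^-}\F_T)&&\text{by Lemma~\ref{lem:radon}(b) and \eqref{eq:minus}}\\
&\simeq\Hom(\Av_*^{N^-}M,\F_T)&&\text{by adjunction}\\
&\simeq\Hom(u_-^*u_{-*}M,u_-^*v_-^!\F)&&\text{by \eqref{eq:Phi} and \eqref{eq:conj}}\\
&\simeq\Hom(v_{-!}u_{-*}M,\F)&&\text{since $u_-^*$ is fully faithful.}
\end{align*}
The maps $v_\pm$ are proper, so $v_{+*}u_{+!}=\rho_!$ and $v_{-!}u_{-*}=\rho_*$. Every isomorphism above is natural in $\F$ and $M$. This proves Theorem~\ref{thm:adj}, and with it Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{BBM}
\small

\bibitem[Ach]{Ach} P.~Achar, \emph{Perverse sheaves and applications to representation theory}, Math. Surveys Monogr. 258, Amer. Math. Soc., 2021.

\bibitem[BB]{BB} A.~Beilinson and J.~Bernstein, \emph{A generalization of Casselman's submodule theorem}, Progr. Math. 40 (1983), 35--52.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

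\bibitem[BBM]{BBM} A.~Beilinson, R.~Bezrukavnikov and I.~Mirkovi\'c, \emph{Tilting exercises}, Mosc. Math. J. 4 (2004), 547--557.

\bibitem[BFO]{BFO} R.~Bezrukavnikov, M.~Finkelberg and V.~Ostrik, \emph{Character $D$-modules via Drinfeld center of Harish-Chandra bimodules}, Invent. Math. 188 (2012), 589--620.

\bibitem[BL]{BL} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem[Br]{Br} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003), 209--216.

\bibitem[BY]{BY} R.~Bezrukavnikov and A.~Yom Din, \emph{On parabolic restriction of perverse sheaves}, arXiv:1810.03297.

\bibitem[CGY]{CGY} T.-H.~Chen, D.~Gaitsgory and A.~Yom Din, \emph{On the Casselman-Jacquet functor}, arXiv:1708.04046.

\bibitem[CY]{CY} T.-H.~Chen and A.~Yom Din, \emph{A formula for the geometric Jacquet functor and its character sheaf analogue}, Geom. Funct. Anal. 27 (2017), 772--797.

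\bibitem[DG]{DG} V.~Drinfeld and D.~Gaitsgory, \emph{On a theorem of Braden}, Transform. Groups 19 (2014), 313--358.

\bibitem[GIT]{GIT} R.~Gonin, A.~Ionov and K.~Tolmachov, \emph{On a t-exactness property of the Harish-Chandra transform}, arXiv:2412.07146.

\bibitem[GRV]{GRV} D.~Gaitsgory, N.~Rozenblyum and Y.~Varshavsky, \emph{Applications of (higher) categorical trace II: Deligne-Lusztig theory}, arXiv:2603.26957.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Character sheaves I}, Adv. Math. 56 (1985), 193--237.

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Characteristic varieties of character sheaves}, Invent. Math. 93 (1988), 405--418.

\end{thebibliography}

\end{document}
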